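\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[margin=1.1in]{geometry}
\newcolumntype{C}[1]{>{\centering\arraybackslash}p{#1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainthm}{Theorem 1}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\tors}{\mathrm{tors}}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\title{Good Elliptic Curves with Prescribed Torsion from a Single Sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 11G05, 11D75}

\begin{abstract}
Call an elliptic curve over $\Q$ good when the sixth power of its conductor is smaller than $\max\{|c_4^3|,c_6^2\}$, computed on a global minimal model. Barrios proved that each of the fifteen groups in Mazur's list is the torsion subgroup of infinitely many good elliptic curves. In this article, we give a short constructive proof of his theorem by evaluating classical one-parameter families at the integers $2\cdot166^n$. A congruence modulo $165$ fixes the torsion subgroup, and a congruence modulo a power of $19$ makes the conductor small.
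\end{abstract}
\maketitle

\section{Introduction}

The $ABC$ Conjecture of Masser and Oesterl\'e compares the size of coprime integers $a+b=c$ with $\rad(abc)^{1+\epsilon}$, where $\rad(m)$ is the product of the primes dividing $m$. A folklore argument shows that the $\epsilon$ is needed: take $a=1$, and let $c$ be a power of a fixed integer chosen so that $c-1$ is divisible by a large power of a fixed prime. Several versions are collected in \cite[Section 4]{MM}.

The counterpart for elliptic curves is the modified Szpiro conjecture \cite{Oe}. It compares $\max\{|c_4^3|,c_6^2\}$ with $N_E^{6+\epsilon}$, where $N_E$ is the conductor of $E/\Q$ and $c_4,c_6$ come from a global minimal model. The curve $E$ is called \textit{good} if $N_E^6<\max\{|c_4^3|,c_6^2\}$. Infinite families of good curves were found by Masser \cite{Ma} among curves with full $2$-torsion, and by Bennett and Yazdani \cite{BY} on twists of $X(6)$. Barrios then prescribed the torsion subgroup, first in the non-cyclic cases \cite{Ba1} and afterwards in all cases \cite{Ba2}. We give a new proof of the latter result. Throughout, $C_m$ is a cyclic group of order $m$.

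\begin{mainthm}[Barrios]
Let $T$ be $C_N$ with $N=1,\ldots,10,12$, or $C_2\times C_{2N}$ with $N=1,2,3,4$. Then $E(\Q)_{\tors}\cong T$ for infinitely many pairwise non-isomorphic good elliptic curves $E/\Q$.
\end{mainthm}

The constructive form is Theorem \ref{main}, which also shows that $|c_4^3|/N_E^6$ is unbounded for each $T$. One sequence of parameters,
\[
t_n=2\cdot166^n\qquad(n\geq0),
\]
serves for all fifteen groups. For example, the curve $y^2=x\,(x+(t_n^2-1)^4)(x+16t_n^4)$ has torsion subgroup $C_2\times C_8$ for every $n$, and it is good for all $n$ in an infinite arithmetic progression.

The proof in \cite{Ba2} computes the minimal model and the conductor exactly, using the classification in \cite{Ba3}. For $T\neq C_5$, it takes its parameters from recursively defined good $ABC$ triples, and the required inequalities come from locating real roots by computer. It identifies the torsion subgroup through Mazur's theorem and the classification of isogeny-torsion graphs. None of these steps is needed here. Our parameters shrink the conductor by an arbitrarily large factor, so it is enough to know the minimal model and the conductor up to constants, and the inequalities reduce to a comparison of degrees. The torsion subgroup is read off modulo $3$, $5$, or $11$. The exact computations of \cite{Ba2} also give semistability for $T\neq C_5$; this is not part of Theorem 1, and we do not pursue it.

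We keep two ideas from \cite{Ba2}: comparing $c_4$ with the product of the distinct factors of the discriminant, and using powers of a fixed integer as parameters, which is done there for $T=C_5$. Section \ref{sec:models} introduces the families, which come from Kubert \cite{Ku} and Ono \cite{On}, and determines their torsion subgroups. Section \ref{sec:seq} adapts the folklore argument above to the discriminants of these families. Theorem 1 is deduced in Section \ref{sec:good}, and the tables are in Section \ref{sec:tables}.

\section{Preliminaries}

We recall the standard facts that will be used. Let $E/\Q$ be given by an integral Weierstrass model with invariants $c_4$ and $\Delta$. A global minimal model of $E$ has invariants
\begin{equation}\label{min}
c_4^{\min}=\lambda^{-4}c_4\qquad\text{and}\qquad\Delta^{\min}=\lambda^{-12}\Delta
\end{equation}
for some positive integer $\lambda$ \cite[VIII.8]{Si1}. By \cite[IV.10]{Si2},
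\begin{equation}\label{cond}
N_E=\prod_{p\mid\Delta^{\min}}p^{f_p},\qquad\text{where $f_p\leq8$ for all $p$, and $f_p=1$ if $p\nmid c_4^{\min}$.}
\end{equation}
If $p$ is an odd prime not dividing $\Delta$, then $E(\Q)_{\tors}$ embeds in $E(\F_p)$ \cite[VII.3]{Si1}.

\begin{lemma}\label{tors}
Let $G$ be a finite subgroup of $E(\Q)$, and let $p\nmid\Delta$ be an odd prime. If $\#E(\F_p)<2|G|$, then $E(\Q)_{\tors}=G$. This inequality holds whenever $p<|G|$.
\end{lemma}

\begin{proof}
The order of $E(\Q)_{\tors}$ is a multiple of $|G|$ and is at most $\#E(\F_p)$. For the last assertion, each $x\in\F_p$ gives at most two points, so $\#E(\F_p)\leq2p+1$.
\end{proof}

\section{Families of Elliptic Curves}\label{sec:models}

For each $T$ in Theorem 1, define a Weierstrass model $E_T=E_T(t)$ over $\Z[t]$ by
\begin{align}
y^2+uxy-vwy&=x^3-vx^2&&\text{if $T=C_N$ with $N\geq4$},\label{tate}\\
y^2&=x(x+A)(x+B)&&\text{if $T=C_2\times C_{2N}$},\label{frey}\\
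y^2+(3-t)xy+y&=x^3&&\text{if $T=C_3$},\label{three}\\
y^2&=x^3+4vx^2-(ux+4v)^2&&\text{if $T=C_1,C_2$}.\label{twist}
\end{align}
The polynomials $u,v,w$ are in Table \ref{ta:cyclic}, and $A,B$ are in Table \ref{ta:noncyclic}. In \eqref{twist}, we take $u,v$ from the row $C_7$ if $T=C_1$ and from the row $C_6$ if $T=C_2$. Completing the square in \eqref{tate} shows that $E_{C_1}$ and $E_{C_2}$ are the quadratic twists by $-1$ of $E_{C_7}$ and $E_{C_6}$.

Let $\alpha_T,D_T\in\Z[t]$ be the invariants $c_4,\Delta$ of $E_T$. For the models \eqref{tate}, \eqref{frey}, and \eqref{three}, the usual formulas give, in that order,
\begin{equation}\label{inv}
\begin{aligned}
\alpha_T&=(u^2-4v)^2+24uvw,&D_T&=v^3w^2\left((u^2-4v)^2-u^3w+36uvw-27vw^2\right),\\
\alpha_T&=16(A^2-AB+B^2),&D_T&=16A^2B^2(A-B)^2,\\
\alpha_T&=(3-t)\left((3-t)^3-24\right),\quad&D_T&=(3-t)^3-27.
\end{aligned}
\end{equation}
Passing to the twist \eqref{twist} multiplies these invariants by $2^4$ and $2^{12}$. Substitution in \eqref{inv} yields the factorizations of $D_T$ in Table \ref{ta:disc}, which also defines a positive integer $d_T$.

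\begin{proposition}\label{models}
The following hold for each $T$.
\begin{enumerate}
\item If $m\in\Z$ and $D_T(m)\neq0$, then $T\hookrightarrow E_T(m)(\Q)$.
\item $D_T$ has exactly $d_T+1$ distinct complex roots, one of which is $0$, and $\deg\alpha_T=2d_T$.
\item $\alpha_T$ and $D_T$ are coprime in $\Q[t]$.
\item $D_T$ has a root $\theta_T$ in the group $\Z_{19}^{\times}$ of $19$-adic units.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Rescaling \eqref{tate} by $w$ gives the Tate normal form $y^2+(1-c)xy-by=x^3-bx^2$ with $b=v/w^2$ and $c=1-u/w$. These are the classical parameterizations in \cite[Table 3]{Ku}, with the sign of the parameter changed for $N=4,6$. Thus $(0,0)$ has order $N$, both over $\Q(t)$ and on every nonsingular specialization. On \eqref{three}, the point $(0,0)$ is a flex and so has order $3$. Quadratic twisting preserves rational $2$-torsion, which settles \eqref{twist}.

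The curves \eqref{frey} are those of \cite{On}, and they have full $2$-torsion. For $C_2\times C_6$, the line $y=(t^2+t+1)x+t^3$ meets the curve three times at $x=t^2$, giving a point of order $3$. For $C_2\times C_4$ and $C_2\times C_8$, recall that a rational point is twice a rational point if $x$, $x+A$, and $x+B$ are all squares \cite[Theorem 4.2]{Kn}. In the first case this applies to $(0,0)$. In the second it applies to the points with $x=4t^2(t^2-1)^2$, which double to $(0,0)$ because $x^2=AB$.

(2) The roots are counted from Table \ref{ta:disc}. Each row of Table \ref{ta:cyclic} has $\deg(u^2-4v)=d_T$ and $\deg(uvw)<2d_T$, while each row of Table \ref{ta:noncyclic} has $\deg A=d_T>\deg B$. Now apply \eqref{inv}.

(3) For \eqref{three} this is visible in \eqref{inv}, and for \eqref{frey} it holds because $A$ and $B$ are coprime. The case \eqref{twist} follows from the case \eqref{tate}, which we treat by an argument also used in \cite[Section 3]{HS}.

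Suppose that $\tau\in\mathbb{C}$ is a common root of $\alpha_T$ and $D_T$. Then $E_T(\tau)$ has a cusp, and its nonsingular points form a group isomorphic to $(\mathbb{C},+)$ \cite[III.1.4, III.2.5]{Si1}. This group is torsion-free, and reduction at $t=\tau$ is a homomorphism on the points with nonsingular reduction \cite[VII.2.1]{Si1}. The torsion point $(0,0)$ does not reduce to the identity, so it must reduce to the cusp. Hence $vw$ vanishes at $\tau$, and so does the discriminant $u^2-4v$ of the tangent cone $y^2+uxy+vx^2$.

However, $u$ and $v$ are coprime. Indeed, Table \ref{ta:cyclic} shows that $u$ is nonzero at the rational roots of $v$. The remaining factors of $v$ are $t^2-t+1$ for $C_9$, and $2t^2-2t+1$ and $3t^2-3t+1$ for $C_{12}$. Modulo these, $u$ is congruent to $t+1$, $\frac12$, and $(t-1)^3$, respectively. Therefore $v(\tau)\neq0=w(\tau)$, which forces $T=C_{10}$. In that case $u\equiv t^3$ and $v\equiv t^5$ modulo $w$, so $\tau^5(\tau-4)=0$. This is a contradiction, since neither $0$ nor $4$ is a root of $w$.

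(4) Take $\theta_T=1$ if $T\neq C_3,C_4,C_5$, and take $\theta_{C_4}=\frac1{16}$. For $C_3$ and $C_5$, apply Hensel's lemma to
\[
t^2-9t+27\equiv(t-1)(t-8),\qquad t^2-11t-1\equiv(t-2)(t-9)\pmod{19}.\qedhere
\]
\end{proof}

\begin{theorem}\label{exact}
Let $m\equiv2\pmod{165}$. Then $E_T(m)$ is an elliptic curve and $E_T(m)(\Q)_{\tors}\cong T$.
\end{theorem}

\begin{proof}
Let $p=3$ if $|T|\leq7$, let $p=5$ if $8\leq|T|\leq10$, and let $p=11$ if $|T|\geq12$. Since $p$ divides $165$, the last column of Table \ref{ta:disc} gives $D_T(m)\equiv D_T(2)\not\equiv0\pmod p$. So $E_T(m)$ is an elliptic curve, and $T\hookrightarrow E_T(m)(\Q)$ by Proposition \ref{models}(1).

If $|T|\geq4$, then $p<|T|$ and Lemma \ref{tors} applies. For $T=C_1,C_2,C_3$, the reductions modulo $3$ are
\[
y^2=x^3-x-1,\qquad y^2=x^3-x^2-1,\qquad y^2+xy+y=x^3.
\]
They have $1$, $2$, and $3$ points over $\F_3$, so Lemma \ref{tors} applies again.
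\end{proof}

\section{Sequences of Discriminants with Small Radical}\label{sec:seq}

Each $t_n=2\cdot166^n$ is congruent to $2$ modulo $165$, and in particular $D_T(t_n)\neq0$. We now let $t_n$ approach the root $\theta_T$ in $\Z_{19}$. For $k\geq1$, put
\[
S_T(k)=\left\{n\geq0\mid t_n\equiv\theta_T\ (\mathrm{mod}\ 19^k)\right\}.
\]

\begin{lemma}\label{radical}
Each $S_T(k)$ is an infinite arithmetic progression. Moreover, there is a constant $M_T$, independent of $k$ and $n$, such that
\[
\rad(D_T(t_n))\leq M_T\,19^{-k}\,t_n^{d_T}\qquad\text{for all }n\in S_T(k).
\]
\end{lemma}

\begin{proof}
The residue $166\equiv14$ is a primitive root modulo $19$, and $166^{18}\equiv191\not\equiv1\pmod{19^2}$. Hence $166$ is a primitive root modulo every $19^k$. Since $\theta_T/2$ is a $19$-adic unit, the first assertion follows.

By Gauss's lemma, $D_T=\kappa\,t^{e}\prod g_i^{e_i}$, where $\kappa\in\Z$ and $t,g_1,g_2,\ldots$ are pairwise non-associate primitive irreducible polynomials in $\Z[t]$. Let $g=\prod g_i$. By Proposition \ref{models}, $\deg g=d_T$ and $g(\theta_T)=0$. If $n\in S_T(k)$, then $19^k$ divides the nonzero integer $g(t_n)$, and so
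\[
\rad(D_T(t_n))\leq|\kappa|\rad(t_n)\rad(g(t_n))\leq|\kappa|\cdot166\cdot\frac{|g(t_n)|}{19^{k-1}}.
\]
Finally, $|g(t_n)|/t_n^{d_T}$ is at most the sum of the absolute values of the coefficients of $g$.
\end{proof}

\section{Infinite Sequences of Good Elliptic Curves}\label{sec:good}

Theorem 1 is the case $K=1$ of the following result.

\begin{theorem}\label{main}
Let $T$ be one of the fifteen groups, and let $K\geq1$. For every $n\geq0$, the elliptic curve $E=E_T(t_n)$ has $E(\Q)_{\tors}\cong T$. There is an integer $k$ such that
\[
K\,N_E^6<|c_4^{\min}|^3
\]
for all sufficiently large $n$ in the arithmetic progression $S_T(k)$. These curves are good, and they have infinitely many distinct $j$-invariants.
\end{theorem}

\begin{proof}
The torsion subgroup is given by Theorem \ref{exact}. By Proposition \ref{models}(3), the ideal of $\Z[t]$ generated by $\alpha_T$ and $D_T$ contains a positive integer $R$. Every common divisor of $\alpha_T(t_n)$ and $D_T(t_n)$ therefore divides $R$. This applies to $\lambda^4$ in \eqref{min} and to every prime with $f_p>1$ in \eqref{cond}. Thus
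\[
|c_4^{\min}|\geq R^{-1}|\alpha_T(t_n)|\qquad\text{and}\qquad N_E\leq R^7\rad(D_T(t_n)).
\]
Since $\alpha_T\in\Z[t]$ has degree $2d_T$, we have $|\alpha_T(t_n)|\geq\frac12t_n^{2d_T}$ for all large $n$. If such an $n$ lies in $S_T(k)$, then Lemma \ref{radical} gives
\[
\frac{N_E^2}{|c_4^{\min}|}\leq\frac{R^{14}M_T^2\,19^{-2k}\,t_n^{2d_T}}{(2R)^{-1}\,t_n^{2d_T}}=\frac{2R^{15}M_T^2}{19^{2k}}.
\]
Choose $k$ with $19^{2k}>2KR^{15}M_T^2$. Then $KN_E^2<|c_4^{\min}|$, and cubing gives the required inequality.

Lastly, the $j$-invariant $\alpha_T^3/D_T$ has a pole at $t=0$ by Proposition \ref{models}(2) and (3). It is thus a nonconstant rational function, and it takes each value at only finitely many of the $t_n$.
\end{proof}

\section{$E_T$ and its Discriminant}\label{sec:tables}

\renewcommand{\arraystretch}{1.25}

\begin{table}[ht]
\caption{The coefficients of the model \eqref{tate}}\label{ta:cyclic}
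\small
\begin{tabular}{cccc}\hline
$T$&$u$&$v$&$w$\\\hline
$C_4$&$1$&$-t$&$1$\\
$C_5$&$1-t$&$t$&$1$\\
$C_6$&$1+t$&$t(t-1)$&$1$\\
$C_7$&$1-t(t-1)$&$t^2(t-1)$&$1$\\
$C_8$&$t-(t-1)(2t-1)$&$t^2(t-1)(2t-1)$&$t$\\
$C_9$&$1-t^2(t-1)$&$t^2(t-1)(t^2-t+1)$&$1$\\
$C_{10}$&$w+t(t-1)(2t-1)$&$t^3(t-1)(2t-1)$&$t^2-3t+1$\\
$C_{12}$&$w+t(2t-1)(3t^2-3t+1)$&$t(t-1)^2(2t-1)(2t^2-2t+1)(3t^2-3t+1)$&$(t-1)^3$\\\hline
\end{tabular}
\end{table}

\begin{table}[ht]
\caption{The coefficients of the model \eqref{frey}}\label{ta:noncyclic}
\small
\begin{tabular}{cccc}\hline
$T$&$A$&$B$&$A-B$\\\hline
$C_2\times C_2$&$t$&$1$&$t-1$\\
$C_2\times C_4$&$t^2$&$1$&$t^2-1$\\
$C_2\times C_6$&$t^3(t+2)$&$2t+1$&$(t-1)(t+1)^3$\\
$C_2\times C_8$&$(t^2-1)^4$&$16t^4$&$(t^2+1)^2(t^4-6t^2+1)$\\\hline
\end{tabular}
\end{table}

\begin{table}[ht]
\caption{The discriminants $D_T$}\label{ta:disc}
\small
\begin{tabular}{cccc}\hline
$T$&$D_T$&$d_T$&$\rad(D_T(2))$\\\hline
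$C_1$&$2^{12}D_{C_7}$&$4$&$2\cdot13$\\
$C_2$&$2^{12}D_{C_6}$&$2$&$2\cdot17$\\
$C_3$&$-t(t^2-9t+27)$&$2$&$2\cdot13$\\
$C_4$&$t^4(1-16t)$&$1$&$2\cdot31$\\
$C_5$&$t^5(t^2-11t-1)$&$2$&$2\cdot19$\\
$C_6$&$t^6(t-1)^3(9t-1)$&$2$&$2\cdot17$\\
$C_7$&$t^7(t-1)^7(t^3-8t^2+5t+1)$&$4$&$2\cdot13$\\
$C_8$&$t^8(t-1)^8(2t-1)^4(8t^2-8t+1)$&$4$&$2\cdot3\cdot17$\\
$C_9$&$t^9(t-1)^9(t^2-t+1)^3(t^3-6t^2+3t+1)$&$6$&$2\cdot3$\\
$C_{10}$&$t^{10}(t-1)^{10}(2t-1)^5(t^2-3t+1)^2(4t^2-2t-1)$&$6$&$2\cdot3\cdot11$\\
$C_{12}$&$t^{12}(t-1)^{12}(2t-1)^6(2t^2-2t+1)^3(3t^2-3t+1)^4(6t^2-6t+1)$&$8$&$2\cdot3\cdot5\cdot7\cdot13$\\
$C_2\times C_2$&$16t^2(t-1)^2$&$1$&$2$\\
$C_2\times C_4$&$16t^4(t^2-1)^2$&$2$&$2\cdot3$\\
$C_2\times C_6$&$16t^6(t+2)^2(2t+1)^2(t-1)^2(t+1)^6$&$4$&$2\cdot3\cdot5$\\
$C_2\times C_8$&$2^{12}t^8(t^2-1)^8(t^2+1)^4(t^4-6t^2+1)^2$&$8$&$2\cdot3\cdot5\cdot7$\\\hline
\end{tabular}
\end{table}

\clearpage

\end{document}
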